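\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\clD}{\overline{\mathbb{D}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\di}{\partial}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the Poletsky-Rosay theorem]
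{A short proof of the Poletsky-Rosay theorem on singular complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Drinovec Drnov\v sek and
Forstneri\v c that, on a locally irreducible complex space, the Poisson
envelope of an upper semicontinuous function is its largest
plurisubharmonic minorant. The required discs come from one application
of the contraction principle, without Stein neighborhoods and without
a Cousin problem.
\end{abstract}

\maketitle

\section{Introduction}

The largest plurisubharmonic minorant of a function is defined from
below, as a supremum. E.\ Poletsky \cite{P1,P2} discovered that it can
also be reached from above, by averaging the function over boundaries
of analytic discs.

Write $\D_R=\{\zeta\in\C\colon|\zeta|<R\}$ and $\D=\D_1$, and let
$\sigma$ be the arc length measure of total mass one on $\bT=b\D$.
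For a point $x$ of a complex space $X$, we denote by $\cA(\D,X,x)$ the
set of continuous maps $f\colon\clD\to X$, holomorphic in $\D$, with
$f(0)=x$. The {\em Poisson functional} and the {\em Poisson envelope}
of an upper semicontinuous function $u$ on $X$ are
\begin{equation}
\label{eq:envelope}
  P_u(f)=\int_\bT u\circ f\,\d\sigma,\qquad
  \wh u(x)=\inf\{P_u(f)\colon f\in\cA(\D,X,x)\}.
\end{equation}
This paper gives a new proof of the following theorem of
B.\ Drinovec Drnov\v sek and F.\ Forstneri\v c \cite[Theorem 1.1]{DF1}.

\begin{theorem}
\label{main}
Suppose that the reduced, paracompact complex space $X$ is irreducible
and locally irreducible. For every upper semicontinuous function
$u\colon X\to\R\cup\{-\infty\}$, the envelope $\wh u$ is either
plurisubharmonic or identically $-\infty$, and it equals the supremum of
all plurisubharmonic minorants of $u$.
\end{theorem}

For $X=\C^n$ the theorem is due to Poletsky \cite{P1,P2} and to Bu and
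Schachermayer \cite{BS}. L\'arusson and Sigurdsson \cite{LS1} treated a
large class of manifolds, and Rosay \cite{R1,R2} all manifolds; see also
\cite{LS2}, and \cite{BK} for the almost complex case. For singular
spaces we know of two proofs: the original one \cite{DF1}, by gluing
sprays, and a reduction to Rosay's theorem by desingularization
\cite[\S2]{DF2}.

Once one leaves $\C^n$, these proofs have two costly steps. First, an
arbitrary disc has to be embedded in a family of discs with moving
center. In \cite{LS1} and \cite[Lemma 2.2]{DF1} this rests on Stein
neighborhoods of graphs. Second, families of discs attached along
different arcs of $\bT$ have to be merged into one disc. This is done
either by a further construction of Stein neighborhoods \cite{R1,LS2},
or by solving a problem near each arc and then patching the solutions
through a nonlinear Cousin problem \cite{R2,DF1,BK}.

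We avoid the first step by taking the infimum only over discs that come
with a family depending locally biholomorphically on the center.
Constant discs are of this kind. For such discs the second step reduces
to a single equation $\di y/\di\bar\zeta=A(y,\zeta,\zeta^k)$ for a map
$y\colon\D\to\C^n$. Its right hand side is $O(|\zeta|^k)$, so Picard
iteration solves it when $k$ is large. The resulting disc again comes
with a family of the same kind. Hence the restricted envelope is
plurisubharmonic on the regular locus $X_\reg$, and this forces it to
agree there with $\wh u$. The same construction handles singular
centers, and it applies directly to semicontinuous $u$.

Besides textbook facts (the Cauchy-Green operator and the local
parametrization of analytic sets), we use one classical result. It is
due to Grauert and Remmert \cite{GR} for normal spaces, and the form
below is contained in \cite[Th\'eor\`eme 1.7]{Dem}. As usual, a
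plurisubharmonic function on $X$ is locally the restriction of one
defined in the ambient space of a local embedding.

\begin{theorem}
\label{extension}
Let $X$ be a reduced, locally irreducible complex space. If $v$ is
plurisubharmonic on $X_\reg$ and bounded above near each point of $X$,
then setting $w=v$ on $X_\reg$ and
\[
  w(p)=\limsup_{X_\reg\ni x\to p}v(x),\qquad p\in X_\sing,
\]
defines a plurisubharmonic function $w$ on $X$.
\end{theorem}

Both earlier proofs of Theorem \ref{main} also rely on this removable
singularity theorem; see \cite[\S4, Steps 1 and 5]{DF1} and
\cite[\S2]{DF2}. It is not needed when $X$ is a manifold.

One half of Theorem \ref{main} is immediate. If $\phi\le u$ is
plurisubharmonic, then the submean value inequality for $\phi\circ f$
gives $\phi(x)\le P_\phi(f)\le P_u(f)$ for all $f\in\cA(\D,X,x)$.
Taking the infimum, and using constant discs, we get
\begin{equation}
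\label{eq:easy}
  \phi\le\wh u\le u.
\end{equation}
So it suffices to show that $\wh u$ is plurisubharmonic or identically
$-\infty$. The proof yields the following additional information.

\begin{corollary}
\label{cor}
Under the hypotheses of Theorem \ref{main}, the infimum in
\eqref{eq:envelope} is unchanged if one admits only discs $f$ that are
holomorphic near $\clD$ and satisfy
$f(\clD\setminus\{0\})\subset X_\reg$.
\end{corollary}

\begin{remark}
Several ingredients are borrowed. Attaching nearly extremal discs along
arcs and substituting $z=\zeta^k$ is Poletsky's method. The cut-off
construction in Step 2 of \S\ref{sec:proof}, and the plan of Step 4,
follow \cite[\S4]{DF1}. The closest earlier argument is that of Rosay
\cite{R2}, who had the idea of producing a disc with small
$\bar\di$-derivative and then correcting it. Coupet, Sukhov and Tumanov
\cite{CST} make such a correction, in almost complex dimension two, by
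changing the parameters of a family of discs. Equations of the form
$\di y/\di\bar\zeta=\psi(\zeta,y)$ were studied by Chirka and Rosay
\cite{CR}. Equations of this form for the parameter of a family of
maps, with a coefficient like \eqref{eq:A} below, occur in recent work
on the approximation of sections \cite{DGX,Wu}. What we have not found
elsewhere is the restriction of the Poisson envelope to a class of discs
which this equation both accepts and reproduces. Together with the local
Lemma \ref{small}, this is what removes the two steps described above.
\qed\end{remark}

\section{\'Etale sprays}
\label{sec:sprays}

From now on $X$ and $u$ are as in Theorem \ref{main}. Then $X_\reg$ is a
connected manifold, dense in $X$, and we may assume that its dimension
$n$ is positive. By $B$ we denote an open ball centered at $0\in\C^n$,
and we write $B_r$ when its radius is $r$. Since $u$ is bounded above on
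compact sets, Fatou's lemma shows that
\begin{equation}
\label{eq:Fatou}
  s\longmapsto P_u(f_s)\quad\text{is upper semicontinuous}
\end{equation}
whenever $f_s(\zeta)\in X$ is jointly continuous in $\zeta\in\bT$ and in
a finite dimensional parameter $s$.

\begin{definition}
An {\em \'etale spray}, or simply a {\em spray}, is a holomorphic map
$F\colon B\times\D_R\to X$, with $R>1$, such that for every $\zeta\ne0$
the map $F(\cdot,\zeta)$ takes values in $X_\reg$ and is locally
biholomorphic. The spray is {\em regular} if this also holds for
$\zeta=0$. Its {\em core} is the disc $F(0,\cdot)$, and its
{\em center} is the point $F(0,0)$.
\end{definition}

\begin{example}
\label{linear}
If a closed affine disc $\{x+\zeta b\colon\zeta\in\clD\}$ lies in a
coordinate chart of $X_\reg$, then $F(t,\zeta)=x+t+\zeta b$ is a regular
spray, provided that $B$ is small and $R$ is close to $1$. The case
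$b=0$ is allowed.
\qed\end{example}

A regular spray $F$ with center $p$ can be parametrized by the centers
of its discs. Indeed, substituting a local inverse of $F(\cdot,0)$ for
$t$, we obtain a neighborhood $V\subset X_\reg$ of $p$ and a holomorphic
map
\begin{equation}
\label{eq:G}
  G\colon V\times\D_R\to X_\reg,\qquad G(x,0)=x,\qquad
  G(p,\cdot)=F(0,\cdot).
\end{equation}
Each map $G(\cdot,z)$ is locally biholomorphic. Each disc $G(x,\cdot)$
is the core of a regular spray, obtained from $F$ by translating $t$.

At singular points we shall need only small sprays.

\begin{lemma}
\label{small}
For every point $p\in X$ and every neighborhood $U$ of $p$ there is a
spray with center $p$ and with values in $U$.
\end{lemma}

\begin{proof}
Shrink $U$ so that it is an analytic subset of a Euclidean domain and
the local parametrization theorem applies (see \cite[\S3]{Ch}). That
theorem provides a proper holomorphic map $\pi$ from $U$ onto a ball
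$\Omega\subset\C^n$ about $0$, with $\pi^{-1}(0)=\{p\}$, and a
holomorphic function $\delta\not\equiv0$ on $\Omega$, with the following
property. If $\Omega'=\{\delta\ne0\}$, then
$\pi^{-1}(\Omega')\subset X_\reg$, and
$\pi\colon\pi^{-1}(\Omega')\to\Omega'$ is a locally biholomorphic
covering with finitely many sheets, say $d$.

Let $\delta_m$, of degree $m$, be the first nonzero homogeneous term in
the Taylor series of $\delta$ at $0$. Choose a ball $a+B$ on whose
closure $\delta_m$ has no zeros. As $s\to0$ we have
$s^{-m}\delta(s(a+t))\to\delta_m(a+t)$ uniformly in $t\in B$. Hence
$s(a+t)\in\Omega'$ for all $t\in B$ and all small $s\ne0$. Put $N=d!$.
For small $\epsilon>0$ we thus have a map
\[
  B\times(\D_2\setminus\{0\})\to\Omega',\qquad
  (t,\zeta)\mapsto\epsilon\zeta^N(a+t),
\]
which is locally biholomorphic in $t$. It sends a generator of the
fundamental group to the $N$-th power of a loop, and such a power acts
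trivially on the $d$ sheets. So the map has a holomorphic lift $F$ to
$\pi^{-1}(\Omega')$. Since $\pi$ is proper and $\pi^{-1}(0)=\{p\}$, we
have $F(t,\zeta)\to p$ uniformly as $\zeta\to0$. By Riemann's extension
theorem, setting $F(t,0)=p$ gives the required spray.
\end{proof}

\section{A nonlinear $\bar\partial$-problem}
\label{sec:dbar}

The next lemma turns a smooth family of discs attached to a spray into
a new spray. We use the Cauchy-Green operator, normalized at the origin:
\[
  Tg(\zeta)=\frac1\pi\int_\D\Big(\frac1{\zeta-\eta}+\frac1\eta\Big)
  g(\eta)\,\d\lambda(\eta),
\]
where $\lambda$ is the area measure. If $g$ is continuous on $\clD$,
then $Tg$ is H\"older continuous on $\clD$ and $Tg(0)=0$. If $g$ is
H\"older continuous, then $Tg\in\cC^1(\D)$ and
$\di_{\bar\zeta}Tg=g$ (see \cite[Chapter I]{V}). Since $1/\eta$ is
locally in $L^{3/2}$, H\"older's inequality gives an absolute constant
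$C_0$ such that
\begin{equation}
\label{eq:T}
  \sup_{\clD}|Tg|\le C_0\|g\|_{L^3(\D)}.
\end{equation}

\begin{lemma}
\label{dbar}
Let $F\colon B\times\D_R\to X$ be a spray, and let
$\Phi\colon B\times\D_R\times\D_R\to X$ be a map with the following
properties:
\begin{itemize}
\item[\rm(i)] $\Phi(t,\zeta,z)=F(t,\zeta)$ whenever $z=0$ or
$|\zeta|<1/2$;
\item[\rm(ii)] on the set $\{\zeta\ne0\}$, $\Phi$ is a smooth map into
$X_\reg$, it is holomorphic in $(t,z)$, and $\di_t\Phi$ is invertible.
\end{itemize}
Let $c$ be a real number such that
\begin{equation}
\label{eq:double}
  \int_\bT\int_\bT u(\Phi(0,\zeta,z))\,\d\sigma(z)\,\d\sigma(\zeta)<c.
\end{equation}
Then there is a spray $H$, with $H(t,0)=F(t,0)$ for all $t$ in its
parameter ball, whose core $h$ satisfies $P_u(h)<c$.
\end{lemma}

\begin{proof}
For $\zeta\ne0$ define
\begin{equation}
\label{eq:A}
  A(t,\zeta,z)=-(\di_t\Phi)^{-1}\,\di_{\bar\zeta}\Phi\in\C^n,
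\end{equation}
computing the derivatives in any holomorphic chart of $X_\reg$. A change
of chart multiplies both derivatives on the left by the same Jacobian
matrix, so $A$ is well defined. By (i), $A$ vanishes if $z=0$ or
$0<|\zeta|<1/2$, and we set $A=0$ for $\zeta=0$. Then $A$ is smooth, and
holomorphic in $(t,z)$. Fix $r>0$ with $\ol B_{2r}\subset B$. As $A$ and
$\di_tA$ vanish for $z=0$, there is a constant $C$ such that
\begin{equation}
\label{eq:Abound}
  |A|+\|\di_tA\|\le C|z|\quad\text{on }\ol B_{2r}\times\clD\times\clD.
\end{equation}

Let $\cY$ be the set of continuous maps
$y\colon B_r\times\clD\to\ol B_r$ that are holomorphic in $t\in B_r$.
It is complete with respect to the supremum norm. For $y\in\cY$ and an
integer $k\ge1$ put
\[
  (S_ky)(t,\cdot)=T\bigl[\zeta\mapsto A(t+y(t,\zeta),\zeta,\zeta^k)\bigr].
\]
The map $S_ky$ is continuous, and holomorphic in $t$. By \eqref{eq:T}
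and \eqref{eq:Abound},
\[
  \|S_ky\|_\infty\le\epsilon_k,\qquad
  \|S_ky-S_ky'\|_\infty\le\epsilon_k\|y-y'\|_\infty,
\]
where $\epsilon_k=CC_0\|\zeta^k\|_{L^3(\D)}\to0$ as $k\to\infty$. Take
$k$ so large that $\epsilon_k<\min\{1,r/2\}$. Then $S_k$ is a
contraction of $\cY$, and its fixed point $y_k$ satisfies
$\|y_k\|_\infty\le\epsilon_k$ and $y_k(t,0)=0$. The identity
$y_k=S_ky_k$ shows first that $y_k(t,\cdot)$ is H\"older continuous, and
then that it is of class $\cC^1$ in $\D$, with
\begin{equation}
\label{eq:dbar}
  \di_{\bar\zeta}y_k=A(t+y_k,\zeta,\zeta^k).
\end{equation}

Consider the continuous map
\[
  H_k(t,\zeta)=\Phi\bigl(t+y_k(t,\zeta),\zeta,\zeta^k\bigr),
  \qquad t\in B_{r/2},\ \zeta\in\clD.
\]
Clearly $H_k(t,0)=F(t,0)$. For $|\zeta|<1/2$ the map $y_k$ is
holomorphic by \eqref{eq:dbar}, and hence so is $H_k=F(t+y_k,\zeta)$.
For $0<|\zeta|<1$ the map $H_k$ takes values in $X_\reg$ and is
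holomorphic in $t$, and the chain rule gives
\[
  \di_{\bar\zeta}H_k=\di_t\Phi\cdot(\di_{\bar\zeta}y_k-A)=0,\qquad
  \di_tH_k=\di_t\Phi\cdot(I+\di_ty_k).
\]
Thus $H_k$ is holomorphic on $B_{r/2}\times\D$. Cauchy's estimate gives
$\|\di_ty_k\|\le2\epsilon_k/r<1$ there, so $\di_tH_k$ is invertible for
$\zeta\ne0$.

We now estimate the Poisson functional. On the compact set
$\ol B_r\times\bT^2$ the function $u\circ\Phi$ is a decreasing limit of
continuous functions. By \eqref{eq:double}, one of them, $\Psi$,
satisfies $\iint\Psi(0,\zeta,z)\,\d\sigma\,\d\sigma<c$. As $k\to\infty$,
\[
  P_u(H_k(0,\cdot))\le\int_\bT\Psi(y_k(0,\zeta),\zeta,\zeta^k)\,\d\sigma(\zeta)
  \longrightarrow\int_\bT\int_\bT\Psi(0,\zeta,z)\,\d\sigma(z)\,\d\sigma(\zeta).
\]
Indeed, uniform continuity allows us to replace $y_k$ by $0$. The
convergence is then obvious if $\Psi(0,\zeta,z)$ is a monomial
$\zeta^\alpha z^\beta$ with $\alpha,\beta\in\mathbb Z$, and these span a
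dense subspace of $\cC(\bT^2)$. Fix $k$ with $P_u(H_k(0,\cdot))<c$. By
\eqref{eq:Fatou}, the spray $H(t,\zeta)=H_k(t,\rho\zeta)$ has the
required properties if $\rho<1$ is close enough to $1$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec:proof}

{\bf Step 1.}
We introduce the restricted envelope. For $x\in X_\reg$ let
\[
  v(x)=\inf\{P_u(f)\colon f\text{ is the core of a regular spray
  with center }x\}.
\]
Example \ref{linear} with $b=0$ shows that $v\le u$. If $v(p)<c$, then
there is a map $G$ as in \eqref{eq:G} with $P_u(G(p,\cdot))<c$. By
\eqref{eq:Fatou},
\begin{equation}
\label{eq:usc}
  v(x)\le P_u(G(x,\cdot))<c\quad\text{for all $x$ near $p$}.
\end{equation}
In particular, $v$ is upper semicontinuous on $X_\reg$.

\smallskip
{\bf Step 2.}
We prove the following claim.

{\em Let $F\colon B\times\D_R\to X$ be a spray with core $f$, and let
$c>P_v(f)$ be a real number. Then there is a spray with the same center,
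regular if $F$ is regular, whose core $h$ satisfies $P_u(h)<c$.}

Here $P_v(f)$ is defined because $f(\bT)\subset X_\reg$. Choose a
continuous function $\psi>v\circ f$ on $\bT$ with
$\int_\bT\psi\,\d\sigma<c$. Apply \eqref{eq:usc} at each point
$f(\zeta)$, $\zeta\in\bT$, with a constant strictly between
$v(f(\zeta))$ and $\psi(\zeta)$. By compactness, we can divide $\bT$
into closed arcs $J_1,\dots,J_l$ with disjoint interiors and, after
decreasing $R>1$, find maps $G_j\colon V_j\times\D_R\to X_\reg$ as in
\eqref{eq:G} such that $f(J_j)\subset V_j$ and
\begin{equation}
\label{eq:good}
  P_u(G_j(f(\zeta),\cdot))<\psi(\zeta),\qquad\zeta\in J_j.
\end{equation}
Since $u$ is bounded above on compact sets, there is an $M>0$ with
\begin{equation}
\label{eq:crude}
  u(G_j(f(\zeta),z))\le\psi(\zeta)+M,\qquad
  \zeta\in J_j,\ z\in\clD,\ j=1,\dots,l.
\end{equation}
Choose closed arcs $I_j$ in the interiors of the arcs $J_j$, so long
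that the set $E=\bT\setminus\bigcup_jI_j$ satisfies
\begin{equation}
\label{eq:gaps}
  \int_\bT\psi\,\d\sigma+M\sigma(E)<c.
\end{equation}

After shrinking $B$, the arcs $I_j$ have pairwise disjoint open
neighborhoods $D_j\subset\{1/2<|\zeta|<R\}$ with $D_j\cap\bT\subset J_j$
and $F(B\times D_j)\subset V_j$. Take smooth functions
$\chi_j\colon D_j\to[0,1]$ with compact support and with $\chi_j=1$ on
$I_j$. Define $\Phi\colon B\times\D_R\times\D_R\to X$ by
\[
  \Phi(t,\zeta,z)=
  \begin{cases}
    G_j\bigl(F(t,\zeta),\chi_j(\zeta)z\bigr), & \zeta\in D_j,\\
    F(t,\zeta), & \zeta\notin\bigcup_j\supp\chi_j.
  \end{cases}
\]
These formulas are given on open sets, and they agree on the overlaps
because $G_j(x,0)=x$. Condition (i) of Lemma \ref{dbar} is clear.
Condition (ii) holds because the maps $G_j(\cdot,z)$ and, for
$\zeta\ne0$, the maps $F(\cdot,\zeta)$ are locally biholomorphic. The
inner integral in \eqref{eq:double} is less than $\psi(\zeta)$ on each
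$I_j$ by \eqref{eq:good}, and at most $\psi(\zeta)+M$ on $E$ by
\eqref{eq:crude}. So \eqref{eq:double} follows from \eqref{eq:gaps}, and
Lemma \ref{dbar} gives a spray $H$ whose core satisfies $P_u(h)<c$.
Since $H(t,0)=F(t,0)$, this spray has the same center as $F$, and it is
regular if $F$ is. The claim is proved.

\smallskip
{\bf Step 3.}
We show that $v$ extends to a plurisubharmonic minorant of $\wh u$,
unless $v\equiv-\infty$.

By Step 2 and the definition of $v$, the core $f$ of any regular spray
satisfies $v(f(0))\le P_v(f)$. By Example \ref{linear}, this includes
the submean value inequality on all closed affine discs in coordinate
charts. Hence $v$ is plurisubharmonic or identically $-\infty$ on the
connected manifold $X_\reg$.

In the first case, let $w$ be the extension of $v$ given by Theorem
\ref{extension}, which applies because $v\le u$. Upper semicontinuity of
$u$ gives $w\le u$ on $X$, and so $w\le\wh u$ by \eqref{eq:easy}. In the
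second case put $w\equiv-\infty$; then $w\le\wh u$ trivially.

\smallskip
{\bf Step 4.}
We show that $\wh u\le w$.

Let $p\in X$, and let $c>w(p)$ be a real number. Lemma \ref{small} gives
a spray with center $p$ and with values in the open set $\{w<c\}$. Its
core $f$ satisfies $P_v(f)=P_w(f)<c$. By Step 2 there is a spray with
center $p$ whose core $h$ satisfies $P_u(h)<c$. Hence $\wh u(p)<c$, and
letting $c$ decrease to $w(p)$ we get $\wh u(p)\le w(p)$.

Thus $\wh u=w$ is plurisubharmonic or identically $-\infty$. Together
with \eqref{eq:easy}, this proves Theorem \ref{main}. The discs $h$ just
obtained are cores of sprays, so Corollary \ref{cor} follows as well.
\qed

\begin{thebibliography}{99}

\bibitem{BK}
F.\ Bertrand and U.\ Kuzman,
On the envelope of Poisson functional on almost complex manifolds,
arXiv:2311.04317.

\bibitem{BS}
S.\ Q.\ Bu and W.\ Schachermayer,
Approximation of Jensen measures by image measures under holomorphic
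functions and applications,
Trans.\ Amer.\ Math.\ Soc.\ {\bf 331} (1992), 585--608.

\bibitem{Ch}
E.\ M.\ Chirka, {\em Complex Analytic Sets}, Kluwer, Dordrecht, 1989.

\bibitem{CR}
E.\ M.\ Chirka and J.-P.\ Rosay,
Remarks on the proof of a generalized Hartogs lemma,
Ann.\ Polon.\ Math.\ {\bf 70} (1998), 43--47.

\bibitem{CST}
B.\ Coupet, A.\ Sukhov and A.\ Tumanov,
Proper $J$-holomorphic discs in Stein domains of dimension 2,
Amer.\ J.\ Math.\ {\bf 131} (2009), 653--674.

\bibitem{Dem}
J.-P.\ Demailly,
Mesures de Monge-Amp\`ere et caract\'erisation g\'eom\'etrique des
vari\'et\'es alg\'ebriques affines,
M\'em.\ Soc.\ Math.\ France (N.S.) {\bf 19} (1985).

\bibitem{DF1}
B.\ Drinovec Drnov\v sek and F.\ Forstneri\v c,
The Poletsky-Rosay theorem on singular complex spaces,
Indiana Univ.\ Math.\ J.\ {\bf 61} (2012), 1407--1423; arXiv:1104.3968.

\bibitem{DF2}
B.\ Drinovec Drnov\v sek and F.\ Forstneri\v c,
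Disc functionals and Siciak-Zaharyuta extremal functions on singular
varieties,
Ann.\ Polon.\ Math.\ {\bf 106} (2012), 171--191; arXiv:1109.3947.

\bibitem{DGX}
Y.-H.\ Du, B.\ Guo and S.-Y.\ Xie,
Algebraic approximation and Oka maps for rationally connected
fibrations, arXiv:2609.11883.

\bibitem{GR}
H.\ Grauert and R.\ Remmert,
Plurisubharmonische Funktionen in komplexen R\"aumen,
Math.\ Z.\ {\bf 65} (1956), 175--194.

\bibitem{LS1}
F.\ L\'arusson and R.\ Sigurdsson,
Plurisubharmonic functions and analytic discs on manifolds,
J.\ Reine Angew.\ Math.\ {\bf 501} (1998), 1--39.

\bibitem{LS2}
F.\ L\'arusson and R.\ Sigurdsson,
Plurisubharmonicity of envelopes of disc functionals on manifolds,
J.\ Reine Angew.\ Math.\ {\bf 555} (2003), 27--38.

\bibitem{P1}
E.\ A.\ Poletsky,
Plurisubharmonic functions as solutions of variational problems,
Proc.\ Sympos.\ Pure Math.\ {\bf 52}, Part 1,
Amer.\ Math.\ Soc., Providence, RI, 1991, 163--171.

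\bibitem{P2}
E.\ A.\ Poletsky, Holomorphic currents,
Indiana Univ.\ Math.\ J.\ {\bf 42} (1993), 85--144.

\bibitem{R1}
J.-P.\ Rosay, Poletsky theory of disks on holomorphic manifolds,
Indiana Univ.\ Math.\ J.\ {\bf 52} (2003), 157--169.

\bibitem{R2}
J.-P.\ Rosay,
Approximation of non-holomorphic maps, and Poletsky theory of discs,
J.\ Korean Math.\ Soc.\ {\bf 40} (2003), 423--434.

\bibitem{V}
I.\ N.\ Vekua, {\em Generalized Analytic Functions},
Pergamon Press, 1962.

\bibitem{Wu}
P.\ Wu, Approximation of sections over real curves, arXiv:2611.41331.

\end{thebibliography}
\end{document}
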